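# A computer-free proof of the sharp anti-concentration bounds for Rademacher sums

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X=\sum_{i=1}^n a_i\varepsilon_i$, where the $\varepsilon_i$ are independent uniform signs, and let $f(y)=\inf_X\mathbb P(|X|\ge y\sqrt{\operatorname{Var}X})$.

**Theorem 1 (Hollom–Portier [HP]).** We have $f(0)=1$ and $f(y)=0$ for $y>1$. On the intervals
$$(0,\tfrac1{\sqrt7}],\quad(\tfrac1{\sqrt7},\tfrac1{\sqrt5}],\quad(\tfrac1{\sqrt5},\tfrac1{\sqrt3}],\quad(\tfrac1{\sqrt3},\tfrac2{\sqrt6}],\quad(\tfrac2{\sqrt6},1]$$
the function $f$ equals $\frac12,\frac{29}{64},\frac38,\frac14,\frac7{32}$ respectively.

**Previous work.** Lowther conjectured the theorem, and Hitczenko and Kwapień conjectured the value $f(1)=7/32$. Oleszkiewicz proved $f(1)\ge1/10$. Dvořák and Klein [DK] proved $f(1)\ge3/16$ and $f(0.35)=1/2$ with computer assistance. The only earlier proof of Theorem 1 that I know is that of [HP]. It computes a large dynamic-programming table, runs a computer search in up to sixteen dimensions, and then treats twelve exceptional neighbourhoods separately.

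**What is new.** We prove all of Theorem 1 without a computer search. The numerical work consists of binomial sums and standard functions at stated points, and can be checked with a calculator. There are three ingredients.

1. Symmetric chains, combined with induction, give linear constraints on a counterexample.
2. One dilation argument moves a counterexample away from the lattice $\frac14\mathbb Z^n$.
3. Explicit cosine polynomials of degree at most ten handle what remains.

The chain method goes back to Erdős [E], and we use the bracket decomposition of Greene and Kleitman [GK]. The cosine polynomials are of Selberg–Vaaler type [V]. Fourier smoothing was applied to such problems in [KK, DK]. Applying a weaker anti-concentration bound to the small weights is an idea from [DK, HP]. No result of those three papers is used.

Apart from textbook facts, we use only the upper tail bound of Bentkus and Dzindzalieta [BD]. If $D$ is a Rademacher sum of variance at most $\sigma^2$, $g$ is standard normal and $x>0$, then
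$$\mathbb P(|D|\ge x)\le 6.36\,\mathbb P(g\ge x/\sigma).\tag{BD}$$

**Normalisation.** Assume $a_1\ge\dots\ge a_n>0$, and set $a_i=0$ for $i>n$. Write
$$V=\sum a_i^2,\qquad \kappa=\sum a_i^4,\qquad A_r=a_1+\dots+a_r,\qquad p=\mathbb P(|X|<1).$$

**Theorem 2.**

- (a) If $V\ge7$, then $p\le1/2$.
- (b) If $V\ge5$, then $p\le35/64$.
- (c) If $V\ge3$, then $p\le5/8$.
- (d) If $V\ge1$, then $p\le25/32$.
- (e) If $V\ge3/2$, then $p\le3/4$.

After scaling, these are the lower bounds in Theorem 1. Sums of $2,7,5,3,6,1$ equal weights give the upper bounds on the five intervals and on $(1,\infty)$. In each part we may scale down so that $V$ equals the stated value.

## 2. Tools

### Chains

List $k$ of the weights in some order. Let $Z$ be the sum of the remaining terms, and put $v=\operatorname{Var}Z$.

In a sign vector of length $k$, read $+$ as an opening bracket and $-$ as a closing bracket. Call the unmatched positions *free*. The vectors with a given set of matched pairs form a symmetric chain $C$. Along it, the listed sum increases by twice each free weight in turn. Let $y_C$ be the contribution of the matched positions.

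The free positions are odd, even, odd, and so on. We call the list *interleaved* if its $\lceil k/2\rceil$ largest weights occupy the odd positions. Let $M(k,j)$ be the sum of the $j$ largest coefficients $\binom ki$.

**Lemma 3.** Suppose that any $j$ consecutive free weights of any chain have sum at least $\ell>0$. Then every open interval of length $2\ell$ contains $X$ with probability at most $2^{-k}M(k,j)$. Moreover,
$$2^k\,\mathbb P(|X|<\ell)\le M(k,j)-\sum_{|C|\le j}q_C,\qquad q_C=\mathbb P(|y_C+Z|\ge\delta_C),$$
where $\delta_C$ is $\ell$ minus the sum of the free weights of $C$.

*Proof.* Condition on $Z$. At most $\min(|C|,j)$ members of $C$ land in the interval. These minima add up to the size $M(k,j)$ of the $j$ middle levels. All of $C$ lands in $(-\ell,\ell)$ only if $|y_C+Z|<\delta_C$. ∎

We take $\ell=1$ unless stated otherwise. The variable $|y_C+Z|$ has the law of $|y_C\varepsilon+Z|$ for a new sign $\varepsilon$. So parts (a)–(d), once available, give
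$$q_C\ge\tfrac12,\ \tfrac{29}{64},\ \tfrac38,\ \tfrac7{32}\quad\text{if}\quad v+y_C^2\ge7\delta_C^2,\ 5\delta_C^2,\ 3\delta_C^2,\ \delta_C^2\quad\text{respectively}.\tag{1}$$
We also use the evident inequality
$$\mathbb P(|X|\ge1)\ge\tfrac12\,\mathbb P(|X-a_1\varepsilon_1|\ge1-a_1).\tag{2}$$

### Cosine products

Put $\psi(t)=\mathbb E\cos\pi tX=\prod\cos\pi ta_i$ and $\mathcal E(s)=e^{-\pi^2s/2}$. For $|x|<\pi/2$,
$$-\log\cos x\ge\tfrac{x^2}2+\tfrac{x^4}{12}+\tfrac{x^6}{45}+\tfrac{17x^8}{2520}.\tag{3}$$

Given $t$, let $w$ be the integer vector nearest to $ta$, with halves rounded down. We write $w=2^k1^j$ for $k$ twos and $j$ ones followed by zeros. Put
$$N=|w|^2,\qquad\nu=|ta-w|^2=t^2V+N-2t\,a\cdot w.$$

- **(F1)** $0\le(-1)^N\psi(t)\le\mathcal E(\nu)$. This follows from (3).
- **(F2)** If $q$ weights have $w_i=1$ and mean $h$, their factors contribute at most $|\cos\pi th|^q$ to $|\psi(t)|$. This is concavity of $\log\cos$.
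- **(F3)** Suppose some weights are each at most $h\le1/t$ and have sum of squares $v$. Then $|\psi(t)|\le\max\{\mathcal E(t^2v),|\cos\pi th|^{v/h^2}\}$. Use (3) when $ta_i\le\frac12$, and $|\cos\pi ta_i|\le|\cos\pi th|$ otherwise.
- **(F4)** $\nu\ge t^2V-\frac{27}{16}t^4\kappa$. Indeed $\operatorname{dist}(x,\mathbb Z)^2\ge x^2-\frac{27}{16}x^4$ for $x\ge0$. This is AM–GM on $[\frac12,1]$ and trivial elsewhere.

## 3. Proof of (a), (b) and (c)

Let $V=k\in\{3,5,7\}$ and induct on $n$. If $a_1\ge1$, then $p\le\frac12$. So assume $a_1<1$.

**Case 1: $a_k\ge\frac12$.** Interleave $a_1,\dots,a_k$ and apply Lemma 3 with $j=2$. A two-element chain has a free weight $a_i$ with $i\le(k+1)/2$, and $\delta=1-a_i\le\frac12$.

At least $(k+1)/2$ terms of $v=\sum_{r\le k}(1-a_r^2)$ are at least $\delta(2-\delta)\ge3\delta^2$. Thus $v\ge9\delta^2$, except possibly when $k=3$ and $i=2$. In that case
$$v+y_C^2\ge6\delta^2+1-a_1^2+(a_1-a_3)^2\ge6\delta^2+(1-a_3)^2\ge7\delta^2.$$
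By induction, $q_C\ge\frac12$. There are $2,5,14$ such chains for $k=3,5,7$. Hence $p$ is at most
$$\frac{6-1}8=\frac58,\qquad\frac{20-5/2}{32}=\frac{35}{64},\qquad\frac{70-7}{128}<\frac12.$$

**Case 2: $a_k<\frac12$.** Now let $v\ge1$ be the sum of squares of the weights below $\frac12$. With $u=\cos\theta$ and $\theta=\pi x/4$, put
$$S=\tfrac12u^2(1+u)(1+\sqrt2u)^2(3-\sqrt2-\sqrt2u).$$
This is nonnegative. It is log-concave for $u\in[1/\sqrt2,1]$ and equals $1$ at both endpoints. Hence $S\ge1$ for $|x|\le1$. Its coefficients of $1,\cos\theta,\dots,\cos6\theta$ are
$$\tfrac38,\quad\tfrac{1+\sqrt2}4,\quad\tfrac{8+\sqrt2}{32},\quad\tfrac{3-2\sqrt2}{16},\quad-\tfrac18,\quad\tfrac{1-2\sqrt2}{16},\quad-\tfrac{\sqrt2}{32}.$$
By (3) and (F3),
$$p\le\tfrac38+0.6036\,e^{-\pi^2V/32-0.0317\kappa}+0.2942\,e^{-\pi^2V/8}+R(v),$$
where
$$R(v)=0.011e^{-2.77v}+0.125e^{-4.93v}+0.115e^{-3.84v}+0.045e^{-1.38v}.$$
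We have $R(1)<0.016$ and $R(2)<0.003$. This gives $p<0.47$ for $V=7$ and $p<0.53$ for $V=5$. For $V=3$ and $v\ge2$ it gives $p<0.6247$.

If $V=3$ and $1\le v\le2$, then $\kappa\ge(3-v)^2/2\ge4-2v$. With $4-2v$ in place of $\kappa$, the bound is convex in $v$. It is below $0.623$ at $v=1$ and below $0.6247$ at $v=2$. ∎

## 4. Three cosine polynomials

Let $m\in\{4,5,6\}$, $\theta=\pi x/2$ and $\theta_r=-\pi/2+r\pi/m$. Define
$$S_{m,\lambda}(x)=\frac{\sin^2m(\theta-\pi/2)}{4m^2}\Big(\sum_{r=0}^m\csc^2\frac{\theta-\theta_r}2+\frac\lambda{\cos\theta}\Big).$$
The cosecant terms are Fejér kernels, and their sum over all $0\le r<2m$ would be $1$.

Pair $\theta_r$ with $-\theta_r$. We find that $S_{m,\lambda}\ge1$ where $\cos\theta\ge0$, and $S_{m,\lambda}\ge0$ elsewhere, provided that for $0<u\le1$
$$\Sigma(u)\le\lambda\le\frac4u+\Sigma(u),\qquad\Sigma(u)=\sum_{r=1}^{m-1}\frac{2u(1+us_r)}{(u+s_r)^2},\quad s_r=\sin\frac{r\pi}m.$$
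Each summand is at least $u$, and is increasing because $s_r\ge\frac12$. So it suffices that $\lambda$ lie in $[3.35,7]$, $[4.57,8]$ or $[5.82,8]$ for $m=4,5,6$ respectively.

Expand the kernels and use $\sin^2m\phi/\sin\phi=\sum_{j=1}^m\sin(2j-1)\phi$. This gives
$$S_{m,\lambda}=\sum_{k=0}^{2m-1}(-1)^{\lfloor k/2\rfloor}c_k\cos k\theta,$$
$$c_0=\frac{m+1}{2m},\qquad c_k=\frac{2m-k}{2m^2}\ \ (k>0\text{ even}),\qquad c_k=\frac{2(2m-k)\cot\frac{k\pi}{2m}+\lambda}{4m^2}\ \ (k\text{ odd}).$$

Put $\lambda_m=2\cot\frac\pi{2m}$ and $S_m=S_{m,\lambda_m}$. Also put $S_*=\frac35S_6+\frac25S_{5,\lambda'}$, where $\lambda'=\lambda_5-\frac{25}{24}(\lambda_6-6)=4.630\ldots$ makes $c_9=0$. The nonzero coefficients, to five decimals, are:

| | $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ | $c_6$ | $c_7$ | $c_8$ | $c_{10}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $S_4$ | .625 | .60355 | .1875 | .14017 | .125 | .03661 | .0625 | | | |
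| $S_5$ | .6 | .61554 | .16 | .16327 | .12 | .06155 | .08 | .01796 | .04 | |
| $S_*$ | .59 | .61332 | .14733 | .16531 | .11467 | .06525 | .082 | .02102 | .04933 | .01667 |

Each of the three satisfies $|S'(x)|\le\frac\pi2\sum kc_k<5.4$. Let $u_k$ be the positive part of $(-1)^{\lfloor k/2\rfloor}\psi(k/2)$. Then
$$p\le\mathbb ES(X)\le c_0+c_1\psi(\tfrac12)+\sum_{k\ge2}c_ku_k.\tag{4}$$
By (F1), **when bounding $u_k$ we may assume $N\equiv\lfloor k/2\rfloor\pmod2$.**

## 5. Proof of (d)

Suppose that $V=1$ and $p>25/32$. Then $n\ge2$. The condition on $p$ is open, so we may assume $4a\notin\mathbb Z^n$.

### Step 1. Linear constraints

We claim:

- **(C1)** $a_1\le\frac23$, $A_2\le1$ and $A_4\le\frac{15}8$.
- **(C2)** $a_2+a_3+a_4\le1$ or $a_1+a_4+a_5\le1$.
- **(C3)** $A_3\le1$ or $a_6+a_7+a_8\le\frac34$.
- **(C4)** $a_1\le\frac12$ or $a_1+a_4+a_6\le1$.
- **(C5)** $a_8+a_9\le\frac12$.
- **(C6)** $a_4+a_5+a_9+a_{10}\le1$.

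*Proof of (C1).* If $A_2>1$, Lemma 3 gives $p\le\frac34$. If $a_1>\frac23$, then $1-a_1^2\ge5(1-a_1)^2$, so (2) and (b) give $p\le\frac{99}{128}$.

Put $\alpha_i=\frac12-a_i$ and $\Delta=2-A_4$. Since $\alpha_2,\alpha_3,\alpha_4\ge|\alpha_1|$, we have $\sum_{i<j\le4}\alpha_i\alpha_j\ge0$. Therefore
$$a_1^2+\dots+a_4^2\le1-\Delta(1-\Delta).\tag{5}$$
If $\Delta<\frac18$, then $a_4>\frac38$, and Lemma 3 applies with $k=4$, $j=3$. The three chains of size three have $\delta_C\le\Delta$, and $v\ge7\Delta^2$. So $16p\le14-\frac32$, a contradiction.

*Proof of (C2) and (C3).* Suppose three weights have sum at least $1$. Given the other signs, at most one of their patterns $+++$ and $---$ puts $X$ in $(-1,1)$. The other six patterns form three pairs, each differing in a single sign. If $|X|<1$ has conditional probability at most $\frac78$ on each pair, then $p\le\frac18+\frac34\cdot\frac78=\frac{25}{32}$.

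If (C2) fails, use the triple $a_2,a_3,a_4$. Apply Lemma 3 to the varying weight together with $a_1,a_5$, noting that $M(3,3)=7$. If (C3) fails, use the triple $a_1,a_2,a_3$. Apply Lemma 3 to the varying weight together with $a_4,\dots,a_8$, noting that $M(6,4)=56$.

*Proof of (C4).* Suppose $\ell=1-a_1<\frac12$ and $a_4+a_6>\ell$. Then (C2) gives $a_2+a_3\le1-a_4$. Apply Lemma 3, with this $\ell$ and $j=2$, to $X-a_1\varepsilon_1$ and the list $(a_2,a_5,a_4,a_6,a_3)$.

For $i=2,3$ we have $a_i^2\le(\ell+a_4)a_i-\ell a_4$, since $a_4\le a_i\le\ell$. Hence
$$v\ge2\ell-\ell^2-a_2^2-a_3^2-3a_4^2\ge(\ell-a_4)(1-\ell+2a_4)\ge\ell-a_4\ge4(\ell-a_4)^2.$$
So all five two-element chains have $q_C\ge\frac38$.

Two of them have $\delta=\ell-a_2$, and for these $v\ge5\delta^2$. If $\delta\le\frac15$, this follows from $v\ge\ell-a_4\ge\delta$. Otherwise $\delta$ and $a_2$ both lie in $[0.4\ell,0.6\ell]$, and
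$$v-5\delta^2\ge2\ell-\ell^2-5(a_2^2+\delta^2)\ge2\ell-3.6\ell^2>0.$$
Thus $32\,\mathbb P(|X-a_1\varepsilon_1|<\ell)\le20-2\cdot\frac{29}{64}-3\cdot\frac38<18$. By (2), $p<\frac{25}{32}$.

*Proof of (C5).* Suppose $a_8+a_9>\frac12$. Then $A_3\le1$ by (C3). The decreasing vectors in $\mathbb R^9$ with $A_3\le1$ and $a_8+a_9\ge\frac12$ form a simplex. With exponents denoting repetition, its vertices are
$$\big(\tfrac12,(\tfrac14)^8\big),\quad\big((\tfrac38)^2,(\tfrac14)^7\big),\quad\big((\tfrac13)^8,\tfrac16\big),\quad\big((\tfrac13)^r,(\tfrac14)^{9-r}\big)\ \ (r=0,3,4,5,6,7,9).$$
With $v=1-\sum_{i\le9}a_i^2$, the inequalities
$$v\ge3(1-a_4-a_5-a_9)^2,\qquad v\ge7(1-a_1-a_5-a_8)^2$$
hold at these vertices. By concavity they hold throughout the simplex.

Interleave the nine weights with $a_1$ in position 1 and $a_9$ in position 6, and take $j=4$. All 48 chains of size four have $q_C\ge\frac38$. Position 1 is free in 28 of them, and position 6 is also free in only 4 of those. So 24 chains have $q_C\ge\frac12$. Hence $512p\le420-12-9<400$.

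*Proof of (C6).* Otherwise interleave ten weights and take $j=4$. This gives $p\le792/1024<0.7735$. Note that this argument does not use the value of $V$. ∎

### Step 2. Moving away from the lattice

**Lemma 4.** There is a decreasing positive vector $b$ with $|b|\ge1$ that satisfies (C1)–(C6) and has $\psi_b(4)\le\frac18$ and $p(b)>0.7746$. Moreover, for $S\in\{S_5,S_*\}$,
$$p(a)\le\mathbb ES(X_b)+\eta,$$
where $\eta=0.0013$ if $\psi_b(4)=\frac18$, and $\eta=0$ otherwise.

*Proof.* If $\psi_a(4)\le\frac18$, take $b=a$. Otherwise write $4a=w+d$ with $w$ the nearest integer vector. Then $N$ is even and $d\neq0$. Choose $\rho>1$ such that $\prod\cos\pi\rho d_i=\frac18$ and all $|\rho d_i|<\frac12$.

By (3), $|\rho d|^2\le0.4214$. By concavity of $\log\cos$,
$$\text{any three of the numbers }|\rho d_i|\text{ have sum at most }1.\tag{6}$$
Put $W=\sum w_i\varepsilon_i$, which is always even, and $D=\sum d_i\varepsilon_i$. By (BD), $\mathbb P(|\rho D|\ge2)\le0.0066$.

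*We have $w_4\le1$.* Otherwise $w_1=\dots=w_4=2$, and (C2) gives $a_1+a_4+a_5\le1$. Then (6) forces $w_5=0$. But this gives $|d|^2=32-16A_4\ge2$.

*We have $N\le16$.* Otherwise $N\in\{18,20\}$, because $\sqrt N\le4+|d|$. Also $w$ is $2^k1^{N-4k}$ with $0\le k\le3$, or $3^11^{N-9}$. In these five cases $\mathbb P(|W|\le4)$ is at most

- $.763,\ .760,\ .757,\ .754,\ .745$ when $N=18$;
- $.737,\ .735,\ .732,\ .730,\ .720$ when $N=20$.

So $p(a)\le\mathbb P(|W|\le4)+\mathbb P(|D|>2)<0.77$, a contradiction.

Now define $b=(w+\rho d)/4$. It is positive and decreasing, and $\psi_b(4)=\frac18$. Since $|w|\le4=|w+d|$, convexity gives $|b|\ge1$.

Suppose $|W+D|<4$ and, by symmetry, $W\ge0$. If $W\ge4$, then $D<0$, so $4-|\rho D|\le W+\rho D<4$. If $W\le2$, then $|W+\rho D|\le2+|\rho D|$. Thus $|X_a|<1$ implies
$$|X_b|<1\quad\text{or}\quad0\le|X_b|-1\le\tfrac14(|\rho D|-2).$$
Hence $p(b)\ge p(a)-0.0066>0.7746$. Next use $|S'|<5.4$, the inequality $(x-2)_+\le7.6\cdot10^{-5}x^{10}$, and the moment bound $\mathbb ED^{10}\le945|d|^{10}$. They give
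$$p(a)\le\mathbb ES(X_b)+\tfrac{5.4}4\,\mathbb E(|\rho D|-2)_+\le\mathbb ES(X_b)+0.0013.$$

It remains to check the constraints. An inequality $\sum_{i\in I}a_i\le r/4$ with $r\in\mathbb Z$ and $|I|\le3$ reads $\sum_Id_i\le s$ for some integer $s$. It passes to $\rho d$, trivially if $s\le0$ and by (6) if $s\ge1$. This covers (C2)–(C5) and $b_1+b_2\le1$.

For the rest of (C1), either $b_1<\frac58$, or $w_1=3$ and $b_1\le a_1$. Also $b_3\le\frac12$ and $b_4<\frac38$. Finally, (C6) follows from $p(b)>0.7735$. ∎

From now on $V,\kappa,\psi,u_k,w,N,\nu$ refer to $b$, and $B_r=b_1+\dots+b_r$. By (4),
$$p(a)-\tfrac{25}{32}\le H+L-G,$$
where
$$H=c_7u_7+c_8u_8+c_{10}u_{10}+\eta-\mu,$$
$$L=0.166u_3+0.12u_4+0.066u_5+0.082u_6,$$
$$G=c_1\big(e^{-\pi^2/8}-\psi(\tfrac12)\big)-c_2u_2.$$
Here $\mu=\frac{25}{32}-c_0-c_1e^{-\pi^2/8}$ exceeds $0.00199$ for $S_5$ and $0.01264$ for $S_*$. We obtain a contradiction by showing that $H+L\le G$ for one of these two polynomials.

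### Step 3. The gain $G$

Put $\bar\kappa=\min(\kappa,0.172)$. We claim that
$$G\ge0.086\bar\kappa\ \ \text{if }b_1\le\tfrac12,\qquad G\ge0.087\bar\kappa+0.0004\ \ \text{for }S_5\text{ if }b_1>\tfrac12.\tag{7}$$
By (3), $\psi(\frac12)\le e^{-\pi^2/8-0.507\bar\kappa-\gamma}$ with $\gamma=b_1^6/3+b_1^8/4<0.04$. Also $1-e^{-0.507\bar\kappa}\ge0.4855\bar\kappa$. If $b_1\le\frac12$, then $u_2=0$ and the first claim follows.

Otherwise write $b_1=\frac12+\xi$ with $0<\xi\le\frac16$. For $S_5$ we get $G\ge0.087\bar\kappa+0.16(\gamma-u_2)$. Expanding $\gamma$, and bounding the convex function $\mathcal E(1-b_1^2)$ by its chord, gives
$$\gamma\ge0.00618+0.078\xi+0.42\xi^2+1.27\xi^3,\qquad u_2\le\pi\xi\,\mathcal E(1-b_1^2)\le0.078\xi+0.76\xi^2.$$
The difference of the two polynomials decreases on $[0,\frac16]$ and exceeds $0.0025$ at $\frac16$. This proves (7).

**The case $B_4>\frac{11}6$.** Here $\Delta=2-B_4\in[\frac18,\frac16)$ and $b_4>\frac13$. By (C2), $b_5\le1-b_1-b_4\le\Delta$, so $u_3=0$. By (F1), $u_4\le\mathcal E(4\Delta)<0.085$. By (5), the weights after the fourth have sum of squares at least $\frac7{64}$. So (F3) bounds $u_5,u_6,u_7,u_8$ by $0.035$, $0.008$, $0.005$, $0.066$.

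Thus $\eta=0$, and $H+L<0.014$ for $S_5$. Since $\kappa\ge B_4^4/64>0.172$, we have $G>0.014$, as required.

**We assume from now on that $B_4\le\frac{11}6$.**

### Step 4. Partial sums

If $b_1>\frac12$, put $\ell=1-b_1$. Then (C1) and (C4) give
$$b_2\le\ell,\qquad b_6\le\ell/2,\qquad b_4,\dots,b_r\text{ have mean at most }\ell/2\ \ (r\ge7).\tag{8}$$
In all cases $B_3\le\frac32$, and we claim that
$$B_r\le\tfrac{r+3}4\ \ (5\le r\le8),\qquad B_9\le2.893+\tfrac32(V-1),\qquad B_{11}\le3.225+\tfrac32(V-1).\tag{9}$$

By (C1) and (C2), $B_5\le2$. Then (C3) gives $B_8\le\frac{11}4$. The cases $r=6,7$ are clear if $b_6\le\frac14$. Otherwise $b_1\le\frac12$, and the two alternatives of (C2) give $B_r\le\frac12+\frac{r-1}3$ and $B_r\le3b_1+\frac{r-3}2(1-b_1)$. Both suffice.

If $B_3\le1$, then (C5) and (C6) give $B_9\le\frac73+\frac12$ and $B_{11}\le1+1+\frac23+\frac12$.

If $B_3>1$, then $b_6+\dots+b_9\le1$ and $b_4+\dots+b_{11}\le2$, by (C3) and (C6). By Cauchy–Schwarz,
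$$B_{11}\le0.8+B_3+0.6(b_4+\dots+b_{11})\le0.8+\sqrt{5.88V}.$$
The first alternative of (C2) gives $B_9\le\frac{17}6$, using (8) if $b_1>\frac12$. The second gives
$$B_9\le1+\tfrac56B_3+\tfrac12(b_4+\dots+b_9)\le1+\sqrt{43V/12}.$$
This proves (9).

### Step 5. The high frequencies

**First, $u_7\le0.17$.** Otherwise, at $t=\frac72$ we have $\nu<0.36$ and $w=2^k1^j$ with $j$ odd. Here $k\le4$, since $b_5\le\frac13$. Put $W=\sum w_i\varepsilon_i$. If $|X_b|<1$, then $|W|\le3$ or $|\frac72X_b-W|>\frac32$. So (BD) gives
$$\mathbb P(|W|\le3)\ge p(b)-0.0395>0.735.$$
The law of $W$ is symmetric and unimodal on the odd integers, so adding two ones to $w$ cannot increase this probability. For $w=1^{13},\,2^11^9,\,2^21^5,\,2^31^3,\,2^41^1$ it is at most $.734,\,.727,\,.719,\,.688,\,.625$.

Hence $N\le11$ or $w=2^31^1$. Now $b\cdot w=B_k+B_{k+j}$, and each possibility contradicts $\nu<0.36$:

- If $N\le7$, then $\sqrt\nu\ge\frac72-\sqrt7$.
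- If $N=9$, then $b\cdot w\le2.92+\frac32(V-1)$ by (9), so $\nu\ge0.8$.
- If $N=11$, then $b\cdot w\le3.25+\frac32(V-1)$ by (8) and (9), so $\nu\ge0.5$.
- If $w=2^31^1$, then $b\cdot w\le\frac{10}3$, so $\nu>1$.

**Next,**
$$H\le0.00737\ \text{ for }S_5;\qquad\text{if }b_1\le\tfrac12,\text{ then }H\le0.0013\text{ for }S_5\text{ or }S_*.\tag{10}$$
The first bound is immediate. For the second, note that for $0\le s\le\frac12$,
$$-\sin^2\tfrac{\pi s}2\le\cos4\pi s\cos5\pi s\le\cos^2\tfrac{\pi s}2,$$
and the product is negative only if $s<\frac38$. If $u_8u_{10}>0$, it is negative for some weight. Therefore
$$u_8u_{10}\le\tan^2\tfrac{3\pi}{16}\;\psi(\tfrac12)^2\le0.038.$$

For the same range of $s$, the integer point nearest to $(\frac72s,5s)$ is a multiple of $(0,1)$, $(1,1)$ or $(1,2)$. Its squared distance from $(\frac72s,5s)$ is therefore at least $0.8s^2$. So $u_7u_{10}\le\mathcal E(0.8)<0.0193$.

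Put $x=u_{10}$. If $x\le0.304$, then $S_*$ gives
$$H\le0.02103\min(0.17,\,0.0193/x)+0.01667x+0.00617+0.0013-0.01264.$$
If $x>0.304$, then $u_8<\frac18$ and $\eta=0$. For $0.304<x\le0.6$, $S_*$ gives $H\le0.00229/x+0.01667x-0.01264$. For $x>0.6$, $S_5$ gives $H\le0.00187/x-0.00199$. These bounds are piecewise convex and are below $0.0013$ at the endpoints of their pieces. This proves (10).

### Step 6. The low frequencies

We use (F1), (F2) and (9) throughout. Note that $\mathcal E(1)<0.0072$.

**(i) If $b_1\le\frac12$, then $u_5\le0.022$ and $u_6\le0.043$.** At both frequencies $w=1^N$.

Take $t=\frac52$, with $N$ even.

- If $N\le6$, then $\nu\ge1$.
- If $N=8$ and $B_8\le2.69$, then $\nu\ge0.8$.
- If $N=8$ and $B_8>2.69$, then (C3) gives $b_6+b_7+b_8\le\frac34$, so $B_5>1.94$. By (C2), $b_1>0.47$ and $b_4+b_5<0.53$. Thus $u_5\le|\cos0.64\pi|^5<0.015$.
- If $N\ge10$, then (C6) gives $u_5\le\cos^4\frac{3\pi}8<0.022$.

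Take $t=3$, with $N$ odd. If $N\le11$, then $\nu\ge0.64$, and $\mathcal E(0.64)<0.043$. If $N\ge13$, then $b_4,\dots,b_{13}$ have mean at most $\frac14$ by (C6), so $u_6\le2^{-5}$.

**(ii) If $b_1=\frac12+\xi>\frac12$, then $u_5\le0.011$ and $u_6\le0.0093$.** Let $r$ be the number of nonzero entries of $w$. We use (8).

Take $t=\frac52$. If $r\ge8$, then $u_5\le\cos^5\frac{3\pi}8<0.009$. If $r<8$ and $w_1=1$, then $\nu\ge1$ as in (i). If $w_1=2$, then $\ell<0.4$, so $r\in\{1,3,5\}$. Correspondingly $b\cdot w\le\frac43,2,\frac83$, and $\nu\ge\frac{11}{12}$.

Take $t=3$, so that $w_1=2$ and $r$ is even. For $r=2,4,6$ we have $b\cdot w\le\frac53,\frac52,\frac{17}6$, so $\nu\ge1$. For $r\ge8$ put $q=r-3$. The factors of $b_1,b_4,\dots,b_r$ contribute at most
$$\sin(3\pi\xi)\cos^q\!\big(\tfrac\pi4+\tfrac{3\pi\xi}2\big)\le3\pi\xi\,2^{-q/2}e^{-3\pi q\xi/2}\le\frac{2^{1-q/2}}{eq}.$$
This is below $0.0093$ for $r\ge10$, and below $0.027$ for $r=8$. When $r=8$ and $b_2+b_3\le\frac{11}{12}$, we have $b\cdot w\le\frac{19}6$ and $\nu\ge1$. When $r=8$ and $b_2+b_3>\frac{11}{12}$, these two weights contribute a further factor of at most $\cos^2\frac{3\pi}8<0.15$.

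**(iii) If $\kappa\ge0.102$, then**
$$0.166u_3+0.12u_4\le0.087\bar\kappa-0.0085+0.0009\cdot\mathbf 1_{\{b_1\le1/2\}}.\tag{11}$$
At $t=\frac32$ we have $N\in\{1,3\}$, and at $t=2$ we have $N\in\{0,2,4,6,8\}$. The values $6$ and $8$ occur only if $b_1\le\frac12$, and they give $\nu\ge1$. They account for the last term of (11), so we may now ignore them.

Hölder's inequality $B_r\le(r^3\kappa)^{1/4}$ bounds the left side of (11) by
$$0.166\,\mathcal E\big(5.25-3(27\kappa)^{1/4}\big)+0.12\,\mathcal E\big(8-4(64\kappa)^{1/4}\big).$$
This is convex on $[0.102,0.172]$, with endpoint values below $0.0003$ and $0.0062$. That proves (11) on this interval.

For larger $\kappa$ it suffices to bound the left side by $0.00645$. We always have $u_3\le\mathcal E(\frac34)<0.0247$. If $b_4\le0.3$, then $u_4\le\mathcal E(0.8)<0.0193$, which suffices.

If $b_4>0.3$, then $u_4\le\mathcal E(\frac23)<0.0373$, and it suffices to show $u_3<0.011$. At $t=\frac32$, the case $N=1$ gives $\nu\ge\frac54$. In the case $N=3$, the factor of $b_4$ is at most $0.43$ times its bound in (F1), because $e^{s^2/2}\cos s\le0.43$ on $[0.45\pi,0.5\pi]$. Both cases give $u_3<0.011$.

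### Step 7. Conclusion

**Suppose $b_1\le\frac12$.** If $\kappa\le0.03$, then (F4) gives $u_3,\dots,u_8<10^{-4}$, so $H+L<0$ for $S_5$.

Otherwise, by (7) and (10), it suffices to show $L\le0.086\bar\kappa-0.0013$. For $\kappa\ge0.102$, (i) and (iii) give $L\le0.087\bar\kappa-0.0026$, which is enough. On the remaining intervals, bound each $u_k$ by the better of (i) and (F4) at the right endpoint:

| range of $\kappa$ | $[.03,.058]$ | $[.058,.065]$ | $[.065,.08]$ | $[.08,.102]$ |
|---|---|---|---|---|
| $L$ is at most | .0005 | .0036 | .0042 | .0055 |
| $0.086\kappa-0.0013$ is at least | .00128 | .00368 | .00429 | .00558 |

**Suppose $b_1>\frac12$,** and use $S_5$. If $\kappa\ge0.102$, then (10), (ii) and (iii) give
$$H+L\le0.00737+0.0015+0.087\bar\kappa-0.0085\le G.$$
If $\kappa<0.102$, apply (F4) to $b_2,b_3,\dots$. For $t\ge\frac52$ the resulting bound increases with $b_1$, so
$$\nu\ge\tfrac34t^2-\tfrac{27}{16}t^4\big(\kappa-\tfrac1{16}\big).$$
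Together with (F4) at $t=\frac32$ and $t=2$, this gives $L\le0.0006$. If $\kappa\ge0.088$, then $H+L<0.008<G$. If $\kappa<0.088$, the same inequality gives $u_7,u_8<0.008$, so $H<0$. Also $G>0.005$, because $\kappa\ge\frac1{16}$.

In every case $H+L\le G$. This contradiction proves (d). ∎

## 6. Proof of (e)

Suppose $V=\frac32$ and $p>\frac34$. By Lemma 3, $A_2<1$. By the same lemma $a_9+\dots+a_{12}<1$, since $M(12,4)=3003<3072$. Also $a_1<0.6$, since otherwise $V-a_1^2\ge7(1-a_1)^2$, and (2) and (a) apply.

Suppose $a_3+a_4+a_5\ge1$. Interleave five weights and take $j=3$. The five two-element chains have $\delta_C\le1-a_3$. Since $\frac13\le a_3\le\frac12$,
$$v\ge\tfrac32-(1-a_3)^2-4a_3^2\ge(1-a_3)^2.$$
By (d), $32p\le25-5\cdot\frac7{32}<24$, a contradiction.

So $a_3+a_4+a_5<1$, and $A_r\le(r+1)/3$ for $r\ge5$. The weights after the fourth are below $\frac13$ and have sum of squares at least $\frac12$. Thus $u_3<0.004$ and $u_4<0.045$ by (F3). Likewise $u_2\le\mathcal E(V-a_1^2)<0.004$.

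For $t=\frac52$ and $t=3$, let $r$ be the number of nonzero entries of $w$.

- If $r\le4$, then $\nu\ge t^2/2$.
- If $5\le r\le11$, the bound on $A_r$ and the parity of $N$ give $\nu\ge1$ at $t=\frac52$, and $\nu\ge\frac12$ at $t=3$.
- If $r\ge12$, apply (F2) to $a_9,\dots,a_{12}$.

In all cases $u_5\le0.022$ and $u_6\le\frac14$. Finally $\psi(\frac12)\le\mathcal E(\frac38)<0.158$. Inequality (4) for $S_4$ now gives $p<0.745$, a contradiction. ∎

This completes the proof of Theorem 2, and hence of Theorem 1.
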